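\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate}

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the boundedness-by-entropy theorem]{A short proof of the
boundedness-by-entropy theorem \\ for cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of J\"ungel's theorem on the global existence of bounded weak
solutions to cross-diffusion systems with an entropy structure. Degenerate diffusion,
unbounded entropy densities, and reaction terms are included. The entropy variable is
approximated by polynomials of degree $N$, and $1/N$ times this variable is added
under the time derivative. The result is an ordinary differential equation, and the
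single limit $N\to\infty$ produces the solution. The proof needs no time
discretization, no higher-order regularization, no Leray--Schauder argument, and no
lemma of Aubin--Lions or div-curl type. An example shows that the original wording of
the theorem has to be corrected for degenerate diffusion and for data of infinite
entropy.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{sec.intro}

In gas mixtures, tissues, and interacting populations, the gradient of one component
may drive the flux of another one. The vector $u=(u_1,\ldots,u_n)$ of the volume
fractions then solves a system
\begin{equation}\label{1.eq}
  \pa_t u-\diver(A(u)\na u)=f(u)\quad\mbox{in }\Omega,\ t>0,
\end{equation}
with the no-flux and initial conditions
\begin{equation}\label{1.bic}
  (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\qquad
  u(0)=u^0\quad\mbox{in }\Omega.
\end{equation}
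Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain with outer normal $\nu$,
and $d,n\ge1$. The solution should stay in the closure of a bounded set
$D\subset\R^n$ of admissible states. However, the matrix $A(u)=(a_{ij}(u))$ need not be
symmetric or positive semi-definite, and there is usually no maximum principle.

J\"ungel \cite{Jue15} showed that a suitable entropy yields both a global weak solution
and the constraint $u\in\overline D$. The aim of this paper is to prove his general
existence theorem by elementary means. We first describe the argument, then compare it
with the known ones, and finally state the result.

\subsection{Idea of the proof}\label{sec.idea}

The structure used in \cite{Jue15} is a convex entropy density $h:D\to[0,\infty)$ such
that $D^2h(u)A(u)$ is positive definite and $Dh:D\to\R^n$ has an inverse $U$. If the
entropy variable $w=Dh(u)$ is taken as the unknown, then $u=U(w)$ lies in $D$ by
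construction, and the test function $w$ gives a gradient estimate. The task is to find
an approximation which keeps these two properties, and to pass to the limit.

A Galerkin method for $w$ keeps both. The only obstacle is that the entropy does not
control the size of $w$, so that it does not exclude a blow-up of the Galerkin
solution. We therefore solve
\begin{equation}\label{1.app}
  \pa_t\Big(u+\frac{w}{N}\Big)-\diver(A(u)\na u)=f(u),\qquad u=U(w),
\end{equation}
in the Galerkin sense in the space of polynomials of degree at most $N$. The additional
term adds $|w|^2/(2N)$ to the entropy density. This prevents blow-up for fixed $N$, and
it also shows that $w/N\to0$ as $N\to\infty$.

For the limit, we integrate \eqref{1.app} in time and fix the test polynomial. Weak
convergence of the fluxes and reaction terms then forces the approximate solutions to
converge weakly at \emph{every} time. The limit equation, the regularity of $\pa_t u$,
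and the initial condition are read off from the resulting identity, and the time
derivatives of the approximations are never estimated. Rellich's theorem turns weak into
strong convergence at those times at which the entropy dissipation is not large, and the
remaining times form a small set.

\subsection{State of the art}\label{sec.state}

Bounds by means of entropy variables were obtained by Burger et al.\ \cite{BDPS10} for a
size-exclusion model. The general theorem is due to J\"ungel \cite{Jue15}; see also
\cite{Jue16,Jue17}. His proof combines the implicit Euler scheme with an elliptic
regularization of order $2m>d$. Each time step is solved by the Lax--Milgram lemma and
the Leray--Schauder theorem. The limit requires an estimate for the discrete time
derivative and two compactness theorems for piecewise constant functions, a linear one
\cite{DrJu12} and a nonlinear one \cite{CJL14}. A further argument with linear
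interpolants recovers the initial datum. A simple proof of the nonlinear compactness
theorem underlying \cite{CJL14} is given in \cite{HaHo24}.

Braukhoff, Perugia, and Stocker \cite{BPS22} found a proof without time stepping. It uses
an elliptic regularization in space and time, a space-time Galerkin method, the
Leray--Schauder theorem, two successive limits, and the div-curl lemma. It is carried out
for bounded $h$ and uniformly positive definite $D^2h\,A$. The same restrictions are made
in the convergence analysis of the discontinuous Galerkin scheme in \cite{GJP24}.

The ingredients of our proof have precedents. Galerkin approximations in the dual
variable, together with the Legendre transform, appear in the work of Alt and Luckhaus
\cite{AlLu83}; for cross diffusion, see also \cite{DLM14,Egg19}. The closest scheme that
we know is that of Mucha, Pokorn\'y, and Zatorska \cite{MPZ15} for compressible mixtures.
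As part of a multi-level approximation, they add $\delta$ times the logarithm of each
species density under the time derivative and apply a Galerkin method to these
logarithms. They remove the Galerkin parameter and $\delta$ one after the other. Proving
weak convergence at every time before strong convergence is the strategy of Hopf
\cite{Hop51} for the Navier--Stokes equations. Our Step 3 is an elementary instance of
the tightness principle of Rossi and Savar\'e \cite{RoSa03}. The contribution of this
paper is to combine these ideas into a one-parameter proof of the general theorem. None
of the results just mentioned is used in it.

\subsection{Main result}\label{sec.main}

We keep the labels of \cite{Jue15} for the hypotheses.

\begin{description}
\item[\rm H1] The function $h\in C^2(D;[0,\infty))$ is convex on the open convex set
$D\subset\R^n$, and $Dh:D\to\R^n$ is bijective.
\item[\rm H2'] We have $D\subset(a,b)^n$ with real numbers $a<b$, and
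$$
  z^\top D^2h(u)A(u)z\ge\sum_{j=1}^n\alpha_j(u_j)^2z_j^2
  \quad\mbox{for }u\in D,\ z\in\R^n.
$$
Here, each $\alpha_j(s)$ equals $\alpha_j^*(s-a)^{m_j-1}$ or $\alpha_j^*(b-s)^{m_j-1}$,
with $\alpha_j^*>0$ and $m_j\ge0$.
\item[\rm H2''] For some $a^*>0$, we have $|a_{ij}(u)|\le a^*\alpha_j(u_j)$ in $D$
whenever $m_j>1$.
\item[\rm H3] The functions $A$ and $f$ are continuous on $\overline D$, and
$f\cdot Dh\le C_f(1+h)$ in $D$ for some $C_f>0$.
\end{description}

If $m_j>1$, the entropy controls only the gradient of a power of $u_j-a$ or $b-u_j$, and
the flux has to be written accordingly. For $s\in[a,b]$ and $u\in D$, let
$$
  \beta_j(s)=\begin{cases} s & \mbox{if }m_j\le1,\\
  \int_a^s\alpha_j(r)dr & \mbox{if }m_j>1,\end{cases}\qquad
  \beta(u)=(\beta_j(u_j))_{j},\qquad
  G(u)=\bigg(\frac{a_{ij}(u)}{\beta_j'(u_j)}\bigg)_{i,j}.
$$
As in \cite[Section 3, Step 3]{Jue15}, the flux is understood as
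\begin{equation}\label{1.flux}
  A(u)\na u=G(u)\na\beta(u).
\end{equation}
By H2'' and H3, $G$ is bounded and continuous in $D$. We extend it by continuity to the
Borel set $D_*$ of all points of $\overline D$ at which it has a limit. This set contains
every $u\in\overline D$ at which no $\beta_j'(u_j)$ vanishes. On $\pa D$, we define $h$ as
its lower limit, which may be infinite. We write $\Omega_T=\Omega\times(0,T)$ and omit
the target spaces $\R^n$ and $\R^{n\times d}$ in the notation of function spaces.

\begin{theorem}[Global existence]\label{thm.ex}
Assume H1, H2', H2'', and H3. Let $u^0:\Omega\to\overline D$ be measurable with
$\int_\Omega h(u^0)dx<\infty$. Then there are a function
$u:\Omega\times[0,\infty)\to\overline D$ and a flux $J$ such that, for every $T>0$,
$$
  \beta(u)\in L^2(0,T;H^1(\Omega)),\quad \pa_t u\in L^2(0,T;H^1(\Omega)'),\quad
  J\in L^2(\Omega_T),
$$
$u(0)=u^0$ in $H^1(\Omega)'$, and
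\begin{equation}\label{1.weak}
  \int_0^T\langle\pa_t u,\phi\rangle dt+\int_{\Omega_T}J:\na\phi\,dxdt
  =\int_{\Omega_T}f(u)\cdot\phi\,dxdt
\end{equation}
for all $\phi\in L^2(0,T;H^1(\Omega))$. The flux $J$ equals \eqref{1.flux} a.e.\ on the
set $\{u\in D_*\}$ on which that expression is defined.

In particular, $u$ is a bounded weak solution to \eqref{1.eq}--\eqref{1.bic} if $G$ is
continuous up to the boundary. If all $m_j\le1$, this condition is automatic, and
$u\in L^2(0,T;H^1(\Omega))$, since $G=A$ and $\beta(u)=u$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem.comp}\rm
Theorem \ref{thm.ex} is \cite[Theorem 1]{Jue15} in the form which the proof given there
supports, and it also admits data with values in $\pa D$. The wording differs in three
respects.
\begin{enumerate}[(a)]
\item We state explicitly that $\alpha_j^*>0$, that $h(u^0)$ is integrable, and that $A$
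and $f$ are continuous on $\overline D$. All this is used in \cite[Section 3]{Jue15}. The
theorem is false without either of the first two conditions (Section \ref{sec.ex}), and
the third one gives the coefficients a meaning where $u\in\pa D$. The second condition is
automatic for bounded $h$.
\item In \cite{Jue15}, the regularity $u_j\in L^2(0,T;H^1(\Omega))$ is asserted also for
$m_j>1$. This is false (Section \ref{sec.ex}). The estimate derived there is the one for
$\beta_j(u_j)$.
\item In \cite[Section 3, Step 3]{Jue15}, the a.e.\ convergence of the quotients
$a_{ij}/\alpha_j$ is inferred from that of the approximate solutions. This presupposes
that $G$ is continuous up to the boundary, in which case Theorem \ref{thm.ex} identifies
the flux everywhere. If some $m_j>1$ and $G$ has no limit at some degenerate boundary
states, then neither that proof nor ours identifies the flux on the set where $u$ takes
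those values; see Section \ref{sec.open}.
\end{enumerate}
\end{remark}

Section \ref{sec.ex} contains the examples, Section \ref{sec.proof} the proof of Theorem
\ref{thm.ex}, and Section \ref{sec.open} some complements. The proof is independent of
the other two sections.


\section{Examples}\label{sec.ex}

\subsection{A model with volume filling}

The following population model is taken from \cite{Jue15}. Let $u_3=1-u_1-u_2$,
$D=\{(u_1,u_2):u_1,u_2,u_3>0\}$, $f=0$, and
$$
  A(u)=\begin{pmatrix}1-u_1 & -u_1\\ -u_2 & 1-u_2\end{pmatrix},\qquad
  h(u)=\log3+\sum_{i=1}^3u_i\log u_i.
$$
Then $U_i(w)=e^{w_i}/(1+e^{w_1}+e^{w_2})$ and
$D^2h(u)A(u)=\operatorname{diag}(1/u_1,1/u_2)$. The hypotheses hold with $m_1=m_2=1/2$,
and $h$ is bounded. Thus every measurable $u^0:\Omega\to\overline D$ gives rise to a
global weak solution with values in $\overline D$.

\subsection{Counterexamples to the original wording}

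If $\alpha_j^*=0$ were allowed, we could take $A=0$, $f=0$, and $m_j=1$. Then $u(t)=u^0$,
which need not belong to $H^1(\Omega)$.

The other two corrections are forced by the porous-medium equation. Let $n=d=1$,
$\Omega=D=(0,1)$, $A(u)=u^2$, $f=0$, and $u^0(x)=e^{-1/x}\in D$. Hypotheses H1--H3 hold
for each of the entropy densities
$$
  h_1(u)=\log2+u\log u+(1-u)\log(1-u),\qquad h_2(u)=-\log u-\log(1-u).
$$
Indeed, $h_1''A\ge u$, so that $m_1=3/2$, and the initial entropy is finite. For the
second density, $h_2''A\ge1$, so that $m_1=1$, and the initial entropy is infinite. In
both cases, the original wording promises a weak solution $0\le u\le1$ with
$u\in L^2(0,T;H^1(\Omega))$ and $\pa_tu\in L^2(0,T;H^1(\Omega)')$ for all $T>0$.

No such solution exists. If it did, the chain rule in this regularity class would give
$$
  \int_\Omega\Phi(u(t))dx+\int_0^t\int_\Omega\Phi''(u)u^2u_x^2\,dxds
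  =\int_\Omega\Phi(u^0)dx\quad\mbox{for }\Phi\in C^\infty([0,1]).
$$
The choice $\Phi(r)=r$ shows that the mass $\mu=\int_\Omega u^0dx>0$ is conserved, and
$\Phi(r)=r^2$ shows that $(u^2)_x\in L^2(\Omega\times(0,\infty))$. Hence, at some time
$t$, we have $u(t)\in H^1(\Omega)$ and $\|(u^2)_x(t)\|_{L^2(\Omega)}\le3\mu^2/4$. Since
$\max u(t)\ge\mu$, it follows that $u(t)\ge\mu/2$ in $\Omega$. Now
$\Phi(r)=-\log(r+\delta)$ with $\delta>0$ yields
$$
  -\int_\Omega\log(u^0+\delta)dx\le-\log\frac\mu2+\int_0^t\int_\Omega u_x^2\,dxds<\infty.
$$
As $\delta\to0$, the left-hand side tends to $\int_0^1dx/x=\infty$, a contradiction.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.proof}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\Omega)$.
Let $V_N$ be the space of $\R^n$-valued polynomials on $\Omega$ of degree at most $N$.
The union of these spaces is dense in $H^1(\Omega)$ and in $L^2(\Omega)$. Indeed, the
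restrictions of smooth functions on $\R^d$ are dense because $\Omega$ is Lipschitz, and
they are $C^1$ limits of polynomials on $\overline\Omega$ by the Weierstrass theorem.

By H2', the positive semi-definite matrix $D^2h(u)$ is invertible. Thus
$U=(Dh)^{-1}:\R^n\to D$ is of class $C^1$, and $DU$ is positive definite. The convexity
of $h$ gives
\begin{equation}\label{3.conv}
  h(U(w))-h(v)\le w\cdot(U(w)-v)\quad\mbox{for }w\in\R^n,\ v\in\overline D,
\end{equation}
first for $v\in D$ and then, by taking the lower limit, for $v\in\pa D$. If $m_j\le1$,
then $\alpha_j\ge\alpha_j^*(b-a)^{m_j-1}$. Hence there is $\gamma>0$ with
$\alpha_j^2\ge\gamma(\beta_j')^2$ for all $j$. For $w\in V_N$ and $u=U(w)$, we have
$\na w=D^2h(u)\na u$, so that H2' and the boundedness of $G$ imply
\begin{equation}\label{3.coer}
  \na w:A(u)\na u\ge\gamma|\na\beta(u)|^2,\qquad |A(u)\na u|\le C|\na\beta(u)|,
\end{equation}
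where $C=\sup_D|G|$.

\medskip
{\em Step 1. An ordinary differential equation.}
Set $K=\int_\Omega(1+h(u^0))dx$.

\begin{lemma}[Approximate solutions]\label{lem.ode}
For every $N\ge1$, there is $w_N\in C^1([0,\infty);V_N)$ such that $u_N=U(w_N)$ and
$J_N=A(u_N)\na u_N$ satisfy, for all $t\ge0$ and $\phi\in V_N$,
\begin{gather}
  \Big(u_N(t)+\frac{w_N(t)}{N},\phi\Big)
  =(u^0,\phi)+\int_0^t\big((f(u_N),\phi)-(J_N,\na\phi)\big)ds, \label{3.gal}\\
  \int_\Omega\big(1+h(u_N(t))\big)dx+\frac{\|w_N(t)\|^2}{2N}
  +\gamma\int_0^t\|\na\beta(u_N)\|^2ds\le Ke^{C_ft}. \label{3.est}
\end{gather}
\end{lemma}

\begin{proof}
The function $h^*(w)=w\cdot U(w)-h(U(w))$ has the bounded gradient $U$, so it grows at
most linearly. Therefore, the functional
$\int_\Omega(h^*(w)-u^0\cdot w+|w|^2/(2N))dx$ attains its minimum over $V_N$ at some
$w^0$, and
$$
  (U(w^0)+w^0/N,\phi)=(u^0,\phi)\quad\mbox{for all }\phi\in V_N.
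$$
We prescribe $w_N(0)=w^0$, so that \eqref{3.gal} holds at $t=0$. The choice $\phi=w^0$
and \eqref{3.conv} show that
\begin{equation}\label{3.init}
  \int_\Omega h(U(w^0))dx+\frac{\|w^0\|^2}{N}\le\int_\Omega h(u^0)dx.
\end{equation}

It remains to solve the time derivative of \eqref{3.gal},
\begin{equation}\label{3.ode}
  \big((DU(w_N)+I/N)\pa_tw_N,\phi\big)=(f(u_N),\phi)-(J_N,\na\phi)
  \quad\mbox{for all }\phi\in V_N.
\end{equation}
For the coordinates $c(t)$ of $w_N(t)$ in a basis of $V_N$, this is a system
$M(c)c'=g(c)$ with continuous $M$ and $g$, and $M(c)$ is positive definite. By Peano's
theorem, it has a $C^1$ solution on a maximal interval $[0,T^*)$, and this solution is
unbounded if $T^*<\infty$.

Let $E(t)$ be the left-hand side of \eqref{3.est}. Take $\phi=w_N(t)$ in \eqref{3.ode}.
Since $w_N\cdot\pa_tu_N=\pa_th(u_N)$, we deduce from \eqref{3.coer} and H3 that
$$
  E'(t)\le(f(u_N),w_N)\le C_f\int_\Omega(1+h(u_N))dx\le C_fE(t).
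$$
Moreover, $E(0)\le K$ by \eqref{3.init}. This proves \eqref{3.est} on $[0,T^*)$. As
$h\ge0$, it follows that $w_N$ is bounded in $V_N$ on bounded time intervals, and so
$T^*=\infty$.
\end{proof}

{\em Step 2. Weak convergence at every time.}
By \eqref{3.coer} and \eqref{3.est}, the sequence $(J_N)$ is bounded in $L^2(\Omega_T)$
for every $T$. So is $(f(u_N))$, because $u_N$ has values in $D$. After passing to a
diagonal subsequence,
$$
  J_N\rightharpoonup J,\quad f(u_N)\rightharpoonup F
  \quad\mbox{weakly in }L^2(\Omega_T)\mbox{ for all }T>0.
$$
Fix $t\ge0$ and a polynomial $\phi$. Then \eqref{3.gal} holds for all large $N$, its
right-hand side converges, and $\|w_N(t)/N\|^2\le2Ke^{C_ft}/N\to0$. Thus $(u_N(t),\phi)$
converges. Since $(u_N(t))$ is bounded in $L^2(\Omega)$ and the polynomials are dense, we
obtain, without any further extraction,
\begin{equation}\label{3.weak}
  u_N(t)\rightharpoonup u(t)\quad\mbox{weakly in }L^2(\Omega)\mbox{ for every }t\ge0.
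\end{equation}
The limit $u(t)$ has values in $\overline D$, as the $\overline D$-valued functions form
a closed convex subset of $L^2(\Omega)$. It satisfies
\begin{equation}\label{3.lim}
  (u(t),\phi)=(u^0,\phi)+\int_0^t\big((F,\phi)-(J,\na\phi)\big)ds
\end{equation}
for all polynomials $\phi$ and, by density, for all $\phi\in H^1(\Omega)$. In particular,
$u$ is weakly continuous, hence measurable, with values in $L^2(\Omega)$. The integrand
in \eqref{3.lim} defines an element of $L^2(0,T;H^1(\Omega)')$, and \eqref{3.lim} says
that $u$ is its primitive with $u(0)=u^0$. Therefore,
$\pa_tu\in L^2(0,T;H^1(\Omega)')$, the initial condition holds, and \eqref{1.weak} is
valid with $F$ in place of $f(u)$.

\medskip
{\em Step 3. Strong convergence.}
Fix $T,R>0$ and set
$$
  e_N(t)=\|u_N(t)-u(t)\|^2,\qquad S_N=\{t\in(0,T):\|\na\beta(u_N(t))\|\le R\}.
$$
We claim that $\mathbf 1_{S_N}(t)e_N(t)\to0$ for every $t$. Otherwise, there are $t$,
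$\delta>0$, and a subsequence along which $t\in S_N$ and $e_N(t)\ge\delta$. Along it,
$\beta(u_N(t))$ is bounded in $H^1(\Omega)$, so that, by Rellich's theorem, a further
subsequence converges a.e.\ in $\Omega$. Each $\beta_j$ is continuous and strictly
increasing on $[a,b]$. Hence $u_N(t)$ converges a.e.\ along this subsequence and, being
bounded, also in $L^2(\Omega)$. By \eqref{3.weak}, the limit is $u(t)$, which contradicts
$e_N(t)\ge\delta$.

We have $e_N\le C_0:=|\Omega|(\operatorname{diam}D)^2$. By \eqref{3.est}, the set
$(0,T)\setminus S_N$ has measure at most $Ke^{C_fT}/(\gamma R^2)$. The claim and
dominated convergence give
$$
  \limsup_{N\to\infty}\int_0^Te_N(t)dt\le\frac{C_0Ke^{C_fT}}{\gamma R^2}.
$$
Since $R$ is arbitrary, $u_N\to u$ strongly in $L^2(\Omega_T)$.

\medskip
{\em Step 4. Identification of $F$ and $J$.}
Fix $T>0$ and take a subsequence with $u_N\to u$ a.e.\ in $\Omega_T$. By dominated
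convergence, $f(u_N)\to f(u)$ and $\beta(u_N)\to\beta(u)$ in $L^2(\Omega_T)$. Thus
$F=f(u)$. In view of \eqref{3.est}, we also have $\beta(u)\in L^2(0,T;H^1(\Omega))$ and
$\na\beta(u_N)\rightharpoonup\na\beta(u)$ weakly in $L^2(\Omega_T)$. On the set
$Q=\{(x,t)\in\Omega_T:u(x,t)\in D_*\}$, the bounded sequence $G(u_N)$ converges a.e.\ to
$G(u)$, and hence in $L^2(Q)$. Consequently,
$$
  J_N=G(u_N)\na\beta(u_N)\rightharpoonup G(u)\na\beta(u)\quad\mbox{weakly in }L^1(Q).
$$
We conclude that $J=G(u)\na\beta(u)$ a.e.\ in $Q$, and Theorem \ref{thm.ex} is proved.
\qed


\section{Further results and open problems}\label{sec.open}

\begin{enumerate}[(i)]
\item {\em Entropy bound at every time:}
The extension of $h$ to $\overline D$ is convex, nonnegative, and lower semicontinuous.
Its integral is therefore weakly lower semicontinuous in $L^2(\Omega)$. It follows from
\eqref{3.est}, \eqref{3.weak}, and Step 4 that the solution constructed above satisfies
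$$
  \int_\Omega\big(1+h(u(t))\big)dx+\gamma\int_0^t\|\na\beta(u)\|^2ds\le Ke^{C_ft}
  \quad\mbox{for all }t\ge0.
$$

\item {\em The flux at degenerate boundary states:}
Let some $m_j>1$. If H2'' holds in the slightly stronger form
$a_{ij}(u)=o(\alpha_j(u_j))$ as $\alpha_j(u_j)\to0$, then $D_*=\overline D$. If instead
$h=\infty$ on $\overline D\setminus D_*$, then $u\in D_*$ a.e.\ by (i). In both cases,
the flux is identified a.e.\ in $\Omega\times(0,\infty)$.

In general, one would like the term $(a_{ij}/\alpha_j)\na\beta_j(u_j)$ to contribute
nothing on the set $\{\alpha_j(u_j)=0\}$. This does not follow from strong convergence
and the gradient bound, which are the two facts used in Step 4 and in \cite{Jue15}. To
see this, let $\Omega=(0,1)$, $D=(0,1)^2$, $\beta(u)=(u_1^2,u_2)$, and
$G_{21}(u)=\min\{u_2/u_1^2,3\}$. The coefficient $a_{21}=2u_1G_{21}$ is continuous on
$\overline D$ and satisfies H2''. For $k>9$, define a $D$-valued function by
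$$
  u_1(x)^2=\frac{2+\sin kx}{k},\qquad u_2(x)=(2+\cos kx)\,u_1(x)^2.
$$
As $k\to\infty$, these functions tend to zero uniformly, and $\pa_x\beta(u)$ stays
bounded. Nevertheless, $G_{21}(u)\pa_x(u_1^2)=(2+\cos kx)\cos kx$ converges weakly to
$1/2$. We do not know whether, for such discontinuous quotients, there is always a
solution for which the degenerate terms vanish on these sets.
\end{enumerate}


\begin{thebibliography}{99}

\bibitem{AlLu83} H.~W.~Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential
equations. {\em Math. Z.} 183 (1983), 311--341.

\bibitem{BPS22} M.~Braukhoff, I.~Perugia, and P.~Stocker. An entropy structure preserving
space-time formulation for cross-diffusion systems: analysis and Galerkin discretization.
{\em SIAM J. Numer. Anal.} 60 (2022), 364--395. arXiv:2006.13069.

\bibitem{BDPS10} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann, and B.~Schlake. Nonlinear
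cross-diffusion with size exclusion. {\em SIAM J. Math. Anal.} 42 (2010), 2842--2871.

\bibitem{CJL14} X.~Chen, A.~J\"ungel, and J.-G.~Liu. A note on Aubin--Lions--Dubinski\u{\i}
lemmas. {\em Acta Appl. Math.} 133 (2014), 33--43. arXiv:1305.6235.

\bibitem{DLM14} L.~Desvillettes, T.~Lepoutre, and A.~Moussa. Entropy, duality, and cross
diffusion. {\em SIAM J. Math. Anal.} 46 (2014), 820--853. arXiv:1302.1028.

\bibitem{DrJu12} M.~Dreher and A.~J\"ungel. Compact families of piecewise constant
functions in $L^p(0,T;B)$. {\em Nonlinear Anal.} 75 (2012), 3072--3077.

\bibitem{Egg19} H.~Egger. Structure preserving approximation of dissipative evolution
problems. {\em Numer. Math.} 143 (2019), 85--106.

\bibitem{GJP24} S.~G\'omez, A.~J\"ungel, and I.~Perugia. Structure-preserving Local
Discontinuous Galerkin method for nonlinear cross-diffusion systems. arXiv:2406.17900.

\bibitem{HaHo24} H.~Hanche-Olsen and H.~Holden. The Aubin--Lions--Dubinski\u{\i} theorems
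on compactness in Bochner spaces. arXiv:2402.07308.

\bibitem{Hop51} E.~Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen. {\em Math. Nachr.} 4 (1951), 213--231.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy principle for cross-diffusion
systems. arXiv:1403.5419, March 2014. Published as: The boundedness-by-entropy method for
cross-diffusion systems. {\em Nonlinearity} 28 (2015), 1963--2001. Our numbering and
comments refer to the preprint.

\bibitem{Jue16} A.~J\"ungel. {\em Entropy Methods for Diffusive Partial Differential
Equations}. Springer, Cham, 2016.

\bibitem{Jue17} A.~J\"ungel. Cross-diffusion systems with entropy structure.
arXiv:1710.01623.

\bibitem{MPZ15} P.~B.~Mucha, M.~Pokorn\'y, and E.~Zatorska. Heat-conducting, compressible
mixtures with multicomponent diffusion: construction of a weak solution.
{\em SIAM J. Math. Anal.} 47 (2015), 3747--3797. arXiv:1401.5112.

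\bibitem{RoSa03} R.~Rossi and G.~Savar\'e. Tightness, integral equicontinuity and
compactness for evolution problems in Banach spaces. {\em Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5)} 2 (2003), 395--431.

\end{thebibliography}

\end{document}
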